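# Batalin–Vilkovisky structures, Koszul duality and quantization without unimodularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen, Eshmatov and Yang showed that Koszul duality and Kontsevich quantization identify four Batalin–Vilkovisky (BV) algebras attached to a unimodular quadratic Poisson structure. This was later extended to diagonalizable modular vector fields. We extend it to every quadratic Poisson structure, using cochains invariant under the modular flow. We also prove converses showing that ordinary cohomology cannot be used in general. In particular, for a polynomial Poisson structure that is homogeneous or has generic rank at least four, the Hochschild cohomology of its quantization over $k[\![\hbar]\!]$ is a BV algebra if and only if the modular vector field is Hamiltonian.

## 1. Results

### Notation

Let $k=\mathbb R$ or $\mathbb C$, and put
$$K=k[\![\hbar]\!],\quad A=k[x_1,\dots,x_n],\quad \Lambda=\Lambda(\xi_1,\dots,\xi_n),\quad X=A\otimes\Lambda .$$
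The $x_i$ have degree $0$ and weight $1$. The $\xi_i$ have degree $1$ and weight $-1$. The algebra $X$ is the algebra of polyvector fields on $A$, and also on $\Lambda$. This identification is Poisson Koszul duality. In both cases the divergence is $\Delta=\sum\partial_{x_i}\partial_{\xi_i}$, and
$$\Delta(ab)=\Delta(a)b+(-1)^{|a|}a\Delta(b)-(-1)^{|a|}[a,b].\tag{1}$$

A *BV operator* on a Gerstenhaber algebra is a square-zero operator of degree $-1$ satisfying (1). It is automatically a derivation of the bracket. Two operators satisfying (1) differ by a derivation of the product.

For a Poisson bivector $\pi$, let $d=[\pi,-]$ and let $\nu=\Delta\pi$ be the modular vector field. Then
$$d\nu=0,\qquad \Delta\nu=0,\qquad d\Delta+\Delta d=[\nu,-].\tag{2}$$
We write $E=\sum x_i\xi_i$ and $\omega=\xi_1\cdots\xi_n$. The Berezin integral $\lambda:\Lambda\to k$ is the coefficient of $\omega$.

### What was known

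- If $\pi$ is quadratic and $\nu=0$, the Poisson cohomologies of $A$ and $\Lambda$ and the Hochschild cohomologies of their quantizations form a commutative square of BV isomorphisms [CCEY, Theorem 1.5].
- The strongest extension I know is due to Chen, Liu, Yu and Zeng [CLYZ, Theorem 1.3], who assume that $\nu$ is diagonalizable. It builds on [KK, LZZ, Li]. The bigraded version of its Poisson part by Chen and Zhang [CZ] makes the same assumption.
- Volkov [V] showed that the cohomology of the Nakayama-invariant Hochschild cochains of any Frobenius algebra is a BV algebra.
- Dolgushev [D] identified the Nakayama automorphism of a quantization as the exponential of the quantized modular field, and characterized the Calabi–Yau case. Luo, Wang and Wu [LWW] constructed a BV operator on Poisson cohomology when $\nu$ is Hamiltonian.
- Herscovich and Li [HL] found a Frobenius algebra whose Hochschild cohomology is not BV. On the other hand, a non-semisimple Nakayama automorphism does not by itself exclude a BV operator [BIKLZ].

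### What is new

Let $\pi$ be quadratic. Then $\nu\in\mathfrak{sl}_n$, and Kontsevich's star products preserve weight. We use the graded forms $A_\hbar=(A\otimes K,\star)$ and $\Lambda_\hbar=(\Lambda\otimes K,\star)$, so that $A[\![\hbar]\!]$ is the $\hbar$-adic completion of $A_\hbar$. The complex $CH^\bullet$ consists of finite sums of weight-homogeneous normalized Hochschild cochains.

Both algebras have the automorphism $\sigma=\exp(-\hbar\nu)$. A superscript $\nu$ denotes the kernel of $\nu$, which on these complexes is the fixed space of $\sigma$. Following Volkov, put
$$HH_\nu(-)=H^\bullet\big(CH^\bullet(-)^\nu\big).$$
Likewise $HP_\nu(A)$ and $HP_\nu(\Lambda)$ denote $H^\bullet(X^\nu\otimes K,\hbar d)$. By (2), $\Delta$ is a BV operator on it.

For a dg algebra $\Gamma$ with automorphism $\sigma$, let $CH_\bullet(\Gamma,\sigma)$ be the normalized Hochschild complex whose last face is $\sigma(a_l)a_0[a_1|\cdots|a_{l-1}]$. The twisted Connes operator
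$$\mathsf B(a_0[a_1|\cdots|a_l])=\sum_{i=0}^l\pm1[\sigma a_{i+1}|\cdots|\sigma a_l|a_0|\cdots|a_i]$$
satisfies $b\mathsf B+\mathsf Bb=1-\sigma$. The Frobenius counterpart [V, LZZ] is the operator $\mathsf B_\Lambda$ on $CH^\bullet(\Lambda_\hbar)^\nu$ defined by
$$\lambda\big(a_0\star(\mathsf B_\Lambda\phi)[a_1|\cdots|a_l]\big)=\sum_{i=0}^l\pm\lambda\big(\phi[\sigma^{-1}a_{i+1}|\cdots|\sigma^{-1}a_l|a_0|\cdots|a_i]\big).\tag{3}$$
Here the pairing $\lambda(a\star b)$ is perfect because it is so modulo $\hbar$.

**Theorem A.** *Let $\pi$ be any quadratic Poisson structure. Cap product with an explicit cycle $\eta\in CH_n(A_\hbar,\sigma)^\nu$ is a quasi-isomorphism*
$$CH^\bullet(A_\hbar)^\nu\to CH_{n-\bullet}(A_\hbar,\sigma)^\nu .$$
*Use it to transport $\mathsf B$ to $HH_\nu(A_\hbar)$, and equip $HH_\nu(\Lambda_\hbar)$ with $\mathsf B_\Lambda$. Then Koszul duality and Kontsevich's tangent maps form a commutative square of isomorphisms of BV algebras over $K$:*
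$$\begin{array}{ccc}HP_\nu(A)&\longrightarrow&HP_\nu(\Lambda)\\ \downarrow{\scriptstyle U_A}&&\downarrow{\scriptstyle U_\Lambda}\\ HH_\nu(A_\hbar)&\longrightarrow&HH_\nu(\Lambda_\hbar).\end{array}$$
*The same maps give Gerstenhaber isomorphisms on ordinary cohomology.*

For $\nu=0$ this is the theorem of [CCEY]. For diagonalizable $\nu$ it gives the theorem of [CLYZ] after inverting $\hbar$, by Theorem C(b) below.

The next theorem shows that over $K$ the ordinary cohomology has no BV operator when $\nu\neq0$. It is not restricted to quadratic structures, and it assumes no compatibility of the operator with a duality or a volume form.

**Theorem B.** *Let $\pi$ be a polynomial Poisson structure that is homogeneous or satisfies $\pi\wedge\pi\ne0$. The Gerstenhaber algebra $HH^\bullet(A[\![\hbar]\!],\star)$ admits a $K$-linear BV operator if and only if $\nu=[\pi,g]$ for some $g\in A$. For homogeneous $\pi$ this means $\nu=0$.*

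The new part is "only if". The last theorem concerns $HP(\pi)=H^\bullet(X,d)$ over any field of characteristic zero. Applied over $k(\!(\hbar)\!)$, it describes the Hochschild cohomologies with $\hbar$ inverted. Write $\nu=\nu_s+\nu_n$ for the Jordan decomposition.

**Theorem C.** *For quadratic $\pi$ the following are equivalent.*

*(a) $\nu$ is semisimple.*

*(b) $H^\bullet(X^\nu,d)\to HP(\pi)$ is an isomorphism.*

*(c) Some linear map $HP^2(\pi)\to HP^1(\pi)$ sends $[\gamma]$ to $[\Delta\gamma]$ for every $\nu$-invariant $2$-cocycle $\gamma$.*

*(d) $HP(\pi+ES)$ admits a BV operator for every semisimple linear Poisson vector field $S$.*

*Moreover, $HP(\pi)$ admits no BV operator at all in either of the following cases.*

*(i) $\nu$ has a Jordan block of size at least $2$ with eigenvalue $0$.*

*(ii) $\nu_n$ has rank one, the eigenvalue $\alpha$ of the nontrivial block has multiplicity two, and $\alpha_2+\alpha_3\notin\{2\alpha,\alpha+\alpha_1\}$ for all eigenvalues $\alpha_1,\alpha_2,\alpha_3\neq\alpha$.*

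*In particular, for $n\le3$, $HP(\pi)$ admits a BV operator if and only if $\nu$ is semisimple.*

The implication (a)⇒(b) is in [CLYZ], and the structures $\pi+ES$ are the graded twists of [TWZ].

Two questions are not settled here. One is Theorem B for inhomogeneous structures of rank two. The other is whether, for $n\ge4$, $HP(\pi)$ can carry a BV operator violating (c) when $\nu$ is not semisimple.

## 2. Tools

**Signs.** A sign $\pm$ inside a sum is given by the Koszul rule. We write $\doteq$ for equality up to an overall sign that depends only on $n$ and on the degrees and weights of the arguments, and not on $\pi$.

The overall signs of the duality maps vary in the literature. We normalize the two Hochschild BV operators and the Koszul map so that, for $\pi=0$, the Hochschild–Kostant–Rosenberg (HKR) maps match them with $\Delta$ and with the identity of $X$. It then suffices to prove each compatibility in Theorem A with $\doteq$, since the case $\pi=0$ fixes the sign.

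**Formality.** For a graded polynomial algebra with coordinates $q_a$ and conjugate polyvector variables $p_a$, Kontsevich's morphism [K, CF] is
$$U_m(\gamma_1,\dots,\gamma_m)[a_1|\cdots|a_l]=\int \mathrm{mult}\circ\exp\Big(\sum_{i=1}^m\sum_{v\ne i}\alpha(z_i,v)\tau_{iv}\Big)(\gamma_1\otimes\cdots\otimes a_l)\Big|_{p=0}.\tag{4}$$
The integral is over configurations of $m$ points $z_i$ in the upper half-plane and $l$ ordered real points, modulo real translations and dilations. The index $v$ runs over all these points. The operator $\tau_{iv}=\sum_a\pm\partial^{(i)}_{p_a}\partial^{(v)}_{q_a}$ acts on the indicated tensor factors. The form $2\pi\alpha(z,v)$ is the differential of the hyperbolic angle at $z$ from $\infty$ to $v$.

Twisting by $\hbar\pi$ gives an $L_\infty$-morphism to the Hochschild complex of $\star$, with differential $\delta=[\star,-]$. Its first two components are
$$U(\gamma)=\sum_m\frac{\hbar^m}{m!}U_{m+1}(\gamma,\pi,\dots,\pi),\qquad U'(\gamma,\gamma')=\sum_m\frac{\hbar^m}{m!}U_{m+2}(\gamma,\gamma',\pi,\dots,\pi).$$

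We use the following published facts.

- **(K1)** The $U_m$ form an $L_\infty$-quasi-isomorphism that is equivariant under linear coordinate changes, and $U_1$ is HKR [K, CF].
- **(K2)** For $m\geq1$, a graph with at least two vertices, one of them isolated, contributes zero to (4), for dimension reasons. In particular the cochains (4) are normalized.
- **(K3)** $U_m(Y,\dots)=0$ if $m\ge2$ and $Y$ is a linear vector field [K, §7].
- **(K4)** On $A$, the map $U$ preserves products up to a homotopy given by a universal sum over graphs [K, §8; MT; CR]. Hence the homotopy commutes with linear vector fields that preserve $\pi$.
- **(K5)** There is an $A_\infty$ $A$–$\Lambda$-bimodule structure on $k$ that extends the augmentations and pairs the generators $x_i,\xi_j$ by duality. Kontsevich's morphisms for $A$ and $\Lambda$ are the projections of one $L_\infty$-morphism from $X$ to the Hochschild complex of the resulting two-object $A_\infty$-category [CFFR, Proposition 1.1 and Theorem 1.4]. These data are sums over graphs and are $GL_n$-equivariant.

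In each weight, the complexes to which we apply the next lemma have the form $M[\![\hbar]\!]$, where the reduction $M$ is the dual of a complex of rational $SL_n$-modules. The reductions of our maps are transposes of maps of such complexes. In fact $M$ is finite-dimensional except for the cochains of $A$, which are products over the weight of the inputs.

**Lemma 1.** *Let $f$ be a $K$-linear chain map between such complexes. Suppose that $f$ and the differentials commute with $\nu$, and that $f\bmod\hbar$ is an $SL_n$-equivariant quasi-isomorphism. Then $f$ and its restriction to $\nu$-invariants are quasi-isomorphisms.*

*Proof.* By complete reducibility, the cone of $f\bmod\hbar$ has an $SL_n$-equivariant contraction $h$. Let $D$ be the differential of the cone of $f$. Then $Dh+hD=1+O(\hbar)$ is invertible and commutes with $D$ and $\nu$. So $h(Dh+hD)^{-1}$ is a contraction commuting with $\nu$. ∎

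Thus $U_A$ and $U_\Lambda$ are isomorphisms on both ordinary and invariant cohomology. They preserve brackets by (K1), and $U_A$ preserves products by (K4). By Lemma 1 it does not matter whether the homotopy in (K4) is normalized.

## 3. Quantization and the twisted Connes operator

In this section and the next, $\pi$ is quadratic.

**Proposition 2.** *(i) In $\Lambda_\hbar$ we have $\lambda(a\star b)=(-1)^{|a||b|}\lambda(b\star\sigma a)$.*

*(ii) If $\gamma\in X^\nu$ is a homogeneous cocycle, then $\mathsf B_\Lambda U_\Lambda\gamma\doteq U_\Lambda\Delta\gamma$ in $HH_\nu(\Lambda_\hbar)$.*

We adjoin a variable that makes $\nu$ Hamiltonian, a Poisson analogue of the untwisting in [GK]. Step 2 adapts the change-of-base-point argument of [FS, WC].

### Step 1: the extension

Adjoin an even coordinate $s$ of weight zero, with conjugate variable $\epsilon=\partial_s$. For $\gamma\in X$ put $\hat\gamma=\gamma+\epsilon\Delta\gamma$. Then
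$$(\Delta-\partial_\epsilon)\hat\gamma=0.\tag{5}$$
By (2), $\hat\pi=\pi+\epsilon\nu$ is Poisson, and $\hat\gamma$ is a $\hat\pi$-cocycle whenever $\gamma$ is a $\nu$-invariant cocycle. Also $[\hat\pi,s]=-\nu$ and $[\hat\gamma,s]\doteq\Delta\gamma$.

Let $\Gamma$ be $(\Lambda\otimes C^\infty(\mathbb R_s))[\![\hbar]\!]$ with the star product of $\hbar\hat\pi$, and let $\hat U,\hat U'$ be the twisted maps. The star product and the operators $\hat U\hat\gamma$ have coefficients independent of $s$. On inputs from $\Lambda$, every term containing $\partial_s$ vanishes. Hence $\Lambda_\hbar$ is a subalgebra of $\Gamma$, the space $\Lambda_\hbar e^s$ is a bimodule over it, and $\hat U\hat\gamma$ restricts to $U_\Lambda\gamma$.

In $\hat Us-s$ the vertex $s$ must be differentiated, by (K2). The result is independent of $s$ and has weight zero, so $\hat Us\in s+K$. Since $\hat U$ is a chain map, (K3) gives
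$$s\star a-a\star s=-\hbar\nu(a)\qquad(a\in\Gamma).\tag{6}$$

For the same reasons, $s\star e^{rs}=(s+c(r))e^{rs}$ for real $r$, with $c\in\hbar k[r][\![\hbar]\!]$. Put
$$u=u_r=\exp\Big(\int_0^rc\Big)e^{rs}.$$
Then $u_0=1$, $\partial_ru=s\star u$, and $u$ is invertible. Solving the differential equation for $u\star a\star u^{-1}$ given by (6), we obtain
$$u\star a=\sigma^r(a)\star u,\qquad \sigma^r=\exp(-r\hbar\nu).\tag{7}$$

### Step 2: cyclicity

Define $\mathrm{tr}(ae^s)=\lambda(a)$. Suppose that exactly one of $a_0,\dots,a_l$ lies in $\Lambda e^s$ and the others lie in $\Lambda$. We claim that
$$\mathrm{tr}\big(a_0\cdot U_m(\hat\gamma_1,\dots,\hat\gamma_m)[a_1|\cdots|a_l]\big)\tag{8}$$
is invariant, with Koszul signs, under cyclic permutations of the $a_j$.

Regard (4) as an integral over configurations in the disc modulo $PSL_2(\mathbb R)$, with $a_j$ at a boundary point $b_j$ and $b_0=\infty$. Let $\alpha_j$ be the angle form measured from $b_j$. Since $\alpha_0(z,b_0)=0$, expression (8) is the integral of
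$$\mathrm{tr}\circ\mathrm{mult}\circ\exp\Big(\sum_i\sum_{v\ne i}\alpha_0(z_i,v)\tau_{iv}\Big)$$
applied to all the $\hat\gamma_i$ and $a_j$ at $p=0$, where $v$ now also runs over $b_0$.

The cyclically permuted expression is the same integral with $\alpha_j$ in place of $\alpha_0$. The changes of orientation and of the order of the factors give the Koszul sign. We have
$$\alpha_j(z,v)=\alpha_0(z,v)-\alpha_0(z,b_j),$$
and the $\tau_{iv}$ have constant coefficients. So this replacement multiplies the exponential by
$$\exp\Big(-\sum_i\alpha_0(z_i,b_j)\sum_{v\ne i}\tau_{iv}\Big).$$
Under $\mathrm{tr}\circ\mathrm{mult}$, a total $\xi$-derivative acts as $0$ and the total $s$-derivative acts as $1$. The missing term $\tau_{ii}$ is the divergence on the $i$-th factor. Hence $\sum_{v\neq i}\tau_{iv}$ may be replaced, up to sign, by $\Delta-\partial_\epsilon$ acting on $\hat\gamma_i$. This vanishes by (5), which proves the claim.

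Take all $\gamma_i=\pi$, $l=2$ and $a_0=1$, and sum over $m$. This gives $\mathrm{tr}(a_1\star a_2)=\mathrm{tr}(a_1\cdot a_2)$. So the dot in (8) may be replaced by $\star$, and $\mathrm{tr}$ is a graded trace on the bimodule $\Lambda_\hbar e^s$. Rescale $\mathrm{tr}$ by a unit of $K$ so that $\mathrm{tr}(u_1\star a)=\lambda(a)$. By (7),
$$\lambda(a\star b)=\mathrm{tr}(\sigma a\star u_1\star b)=(-1)^{|a||b|}\lambda(b\star\sigma a).$$
This proves (i).

### Step 3: from $s$ to its exponential

Let $\gamma$ be as in (ii), and put $\psi=\hat U\hat\gamma$ and $\phi=U_\Lambda\gamma$. Regard $\psi$ as a bimodule map on the two-sided bar resolution of $\Gamma$, so that $\psi b'=0$.

Define $\Lambda_\hbar$-bimodule maps from the bar resolution of $\Lambda_\hbar$ to that of $\Gamma$ by their values on $[a_1|\cdots|a_l]$. We write $\tilde a=\sigma^ra$ and show the signs for even letters.
$$\begin{aligned}
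P&=\sum_i(-1)^i\,u^{-1}[\tilde a_1|\cdots|\tilde a_i|u|a_{i+1}|\cdots|a_l],\\
Q&=\sum_{j\le i}(-1)^{i+j}\,u^{-1}[\tilde a_1|\cdots|\tilde a_j|s|\tilde a_{j+1}|\cdots|\tilde a_i|u|a_{i+1}|\cdots|a_l],\\
S&=\sum_j(-1)^j\,u^{-1}[\tilde a_1|\cdots|\tilde a_j|s|\tilde a_{j+1}|\cdots|\tilde a_l]\,u .
\end{aligned}$$
Then
$$b'Q-Qb'=S-\partial_rP.\tag{9}$$
Indeed, the terms of $b'Q$ fall into four groups.

- Those multiplying $u$ with an adjacent $a$ or $\tilde a$ cancel in pairs, by (7).
- Those in which $s$ is multiplied with something give $-\partial_rP$. This uses $[s,\tilde a]=\partial_r\tilde a$, $su=\partial_ru$ and $u^{-1}s=-\partial_ru^{-1}$.
- Those moving $u$ into the right coefficient give $S$.
- The remaining terms give $Qb'$.

The cochain $\psi$ is normalized, is $\nu$-invariant, and has coefficients independent of $s$. Hence $\psi P$ and $\psi Q$ lie in $CH^\bullet(\Lambda_\hbar)^\nu$, and $\psi P=0$ at $r=0$. By invariance and (7), $\psi S$ is independent of $r$. It is the insertion of $s$ into $\psi$ in all positions, so $\psi S\doteq[\psi,\hat Us]|_\Lambda$. Applying $\psi$ to (9) and integrating over $0\le r\le1$ gives
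$$\psi P|_{r=1}\doteq[\hat U\hat\gamma,\hat Us]\big|_\Lambda\qquad\text{in }HH_\nu(\Lambda_\hbar).\tag{10}$$

### Step 4: the two sides of (10)

At $r=1$, formula (7) and Step 2 give
$$\begin{aligned}\lambda\big(a_0\star\psi P[a_1|\cdots|a_l]\big)&=\sum_i\pm\mathrm{tr}\big(\sigma a_0\star\psi[\sigma a_1|\cdots|\sigma a_i|u|a_{i+1}|\cdots|a_l]\big)\\&=\sum_i\pm\lambda\big(\phi[a_{i+1}|\cdots|a_l|\sigma a_0|\cdots|\sigma a_i]\big).\end{aligned}$$
For even letters the last sign is $(-1)^{i+(l+1)(i+1)}=-(-1)^{l(i+1)}$, which is minus the sign in Connes' formula. Since $\lambda\phi$ is $\sigma$-invariant, comparison with (3) gives $\psi P|_{r=1}\doteq\mathsf B_\Lambda\phi$.

For the right side, use the $L_\infty$ relation for the pair $(\hat\gamma,s)$. Its terms $\hat U'([\hat\pi,\hat\gamma],s)$ and $\hat U'(\hat\gamma,[\hat\pi,s])$ vanish, the first because $\hat\gamma$ is a cocycle and the second by (K3). Therefore
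$$[\hat U\hat\gamma,\hat Us]-\hat U[\hat\gamma,s]\doteq\delta\hat U'(\hat\gamma,s).$$
By (K1) and (K2), $\hat U'(\hat\gamma,s)$ restricts to an element of $CH^\bullet(\Lambda_\hbar)^\nu$. Finally, $\hat U[\hat\gamma,s]|_\Lambda\doteq U_\Lambda\Delta\gamma$. This proves (ii). ∎

## 4. Koszul duality and the proof of Theorem A

We compare the two Hochschild complexes through the Koszul complex, as in [CYZ, Li]. All maps will commute with $\nu$.

### The Koszul map

Dualize with the convention that duals reverse tensor factors. Let $C=\Lambda_\hbar^*$. Let $\Omega$ be the cobar construction of $C$, which is the weightwise dual of the reduced bar construction of $\Lambda_\hbar$. Let $t:C\to\Omega$ be the universal twisting cochain. Transposition identifies $CH^\bullet(\Lambda_\hbar)$ with the convolution complex $\mathrm{Hom}(C,\Omega)$ twisted by $t$, reversing products.

The complex $\Omega$ has finite rank in each weight. Modulo $\hbar$ its cohomology is $A$, in degree zero. Hence $H^\bullet\Omega=H^0\Omega$, and this is free over $K$.

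Twisting (K5) by $\hbar\pi$ gives a bimodule structure on $K$. It is a $\nu$-invariant functional $m(w\otimes v)$ of weight zero on pairs of bar words, $w$ in $A_\hbar$ and $v$ in $\Lambda_\hbar$. Restricted to reduced words $v$, the bimodule equations say that $m:T(A_\hbar[1])\to\Omega$ is a twisting cochain.

For degree reasons, the composite of $m$ with $\Omega\to H^0\Omega$ is given by an algebra map $A_\hbar\to H^0\Omega$. By (K5) this map is an isomorphism modulo $\hbar$, hence an isomorphism. We obtain a quasi-isomorphism $p:\Omega\to A_\hbar$ with $pm=t_A$, the canonical twisting cochain of $A_\hbar$. Let $j:C\to\mathrm{Bar}\,A_\hbar$ be the coalgebra map with $t_Aj=pt$.

If $c\in C$ has weight $N$, then $j(c)$ consists of words of length $N$. By degree and weight, $m(j(c)\otimes v)$ therefore vanishes unless $v$ has length one. So $mj$ is given by an algebra endomorphism of $\Lambda_\hbar$. This endomorphism fixes the generators, because $pmj=pt$ and $p$ is injective in weight one. Thus
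$$mj=t,\qquad m(j(c)\otimes[a])\doteq c(a)\quad(a\in\Lambda_\hbar).\tag{11}$$

Define
$$CH^\bullet(A_\hbar)\xrightarrow{\ \rho_A=j^*\ }\mathrm{Hom}(C,A_\hbar)\xleftarrow{\ \rho_\Lambda=p_*\ }\mathrm{Hom}(C,\Omega).$$
These are maps of dg algebras. Modulo $\hbar$ they are the usual Koszul quasi-isomorphisms, so Lemma 1 applies. The Koszul map of Theorem A is $\rho_\Lambda^{-1}\rho_A$.

### The square commutes

For a cocycle $\gamma$, (K5) gives a cocycle $(\phi_A,\phi_\Lambda,\phi_K)$ with $\phi_A=U_A\gamma$ and $\phi_\Lambda=U_\Lambda\gamma$. It is $\nu$-invariant if $\gamma$ is. Let $\bar\phi$ denote the coderivation defined by $\phi$. The bimodule component of the cocycle equation is
$$m(\bar\phi_A\otimes1)+m(1\otimes\bar\phi_\Lambda)\doteq D\phi_K+[m,\phi_K],$$
where $D$ is the differential of $\mathrm{Hom}(T(A_\hbar[1]),\Omega)$.

Apply the dg algebra map $p\circ(-)\circ j$. The first term becomes $\rho_A\phi_A$ up to sign, since $pm=t_A$. The second becomes $\rho_\Lambda\phi_\Lambda$ up to sign, by (11). The right side becomes the coboundary of $p\phi_Kj$. Hence $\rho_AU_A\doteq\rho_\Lambda U_\Lambda$ on ordinary and on invariant cohomology.

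Since $U_A$ is multiplicative, these cohomologies are graded commutative, and the reversal of products is harmless. So all four maps are Gerstenhaber isomorphisms.

### Twisted Poincaré duality

Let $\tau:C'\to\Gamma$ be a twisting cochain from a dg coalgebra to a dg algebra with automorphism $\sigma$. Write $\Gamma\otimes_\sigma C'$ for the tensor product complex with the extra differential
$$a\otimes c\mapsto\pm a\,\tau(c')\otimes c''\pm\sigma(\tau c'')\,a\otimes c'.$$
The cap product is $\phi\cap(a\otimes c)=\pm a\,\phi(c')\otimes c''$. For $C'=\mathrm{Bar}\,\Gamma$ this complex is $CH_\bullet(\Gamma,\sigma)$.

Proposition 2(i), written as $\lambda(a\star b)=\pm\lambda(\sigma^{-1}b\star a)$, says exactly that $1\otimes\lambda$ is a cycle of $\Omega\otimes_\sigma C$. It is invariant because $\nu$ is traceless. Put $\eta=1\otimes j(\lambda)$. Naturality of the cap product gives a commutative diagram
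$$\begin{array}{ccccc}CH^\bullet(A_\hbar)&\xrightarrow{\rho_A}&\mathrm{Hom}(C,A_\hbar)&\xleftarrow{\rho_\Lambda}&\mathrm{Hom}(C,\Omega)\\ \downarrow{\scriptstyle\cap\eta}&&\downarrow{\scriptstyle\cap(1\otimes\lambda)}&&\downarrow{\scriptstyle\cap(1\otimes\lambda)}\\ CH_\bullet(A_\hbar,\sigma)&\xleftarrow{1\otimes j}&A_\hbar\otimes_\sigma C&\xleftarrow{p\otimes1}&\Omega\otimes_\sigma C.\end{array}$$
The middle and right vertical maps are isomorphisms, because $\lambda(a\star b)$ is perfect. Lemma 1 applies to all four horizontal maps. Hence $\cap\eta$ is a quasi-isomorphism, also on invariants.

### The BV operators

The algebra $\Omega$ is free on elements $t_i=t(c_i)$. Define $\chi:CH_\bullet(\Omega,\sigma)\to\Omega\otimes_\sigma C$ by $\chi(a)=a\otimes1$, by
$$\chi(a[t_1\cdots t_l])=\sum_i\pm\sigma(t_{i+1}\cdots t_l)\,a\,t_1\cdots t_{i-1}\otimes c_i,$$
and by zero on words of length at least two.

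The kernel of $\chi$ is the subcomplex spanned by the words of length at least two and their boundaries. The canonical map $\iota:C\to\mathrm{Bar}\,\Omega$ gives a chain map $1\otimes\iota$ with $\chi(1\otimes\iota)=\mathrm{id}$. So $\chi$ is a chain map.

Modulo $\hbar$, $\chi$ is the usual quasi-isomorphism onto the small Hochschild complex of a tensor algebra [Lo, §3.1]. The dg case follows by filtering by the number of generators. By Lemma 1, $\chi$ and $1\otimes\iota$ are mutually inverse on invariant homology.

Define $\mathsf B$ on $\Omega\otimes_\sigma C$ by $\mathsf B(a\otimes1)=\chi(1[a])$, and by $\mathsf B(a\otimes c)=0$ for $c$ of positive weight. Then $\chi\mathsf B=\mathsf B\chi$. The map $CH_\bullet(\Omega,\sigma)\to CH_\bullet(A_\hbar,\sigma)$ induced by $p$ also commutes with $\mathsf B$, and its composite with $1\otimes\iota$ is $p\otimes j$. Therefore the bottom row of the diagram commutes with $\mathsf B$ on invariant homology.

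The right vertical map sends $\phi$ to the functional $(v,a_0)\mapsto\pm\lambda(a_0\star\phi[v])$. Its component in $\Omega\otimes1$ is $\lambda\phi$. Evaluating $\chi(1[\lambda\phi])$ on $([a_1|\cdots|a_l],a_0)$ gives the right side of (3). So this map carries $\mathsf B_\Lambda$ to $\mathsf B$, up to overall sign.

Thus the Koszul map preserves the BV operators. By Proposition 2, so does $U_\Lambda$. Since the square commutes, so does $U_A$. This proves Theorem A. ∎

## 5. Proof of Theorem B

By (K1) and (K4), the Gerstenhaber algebra in question is
$$H=H^\bullet(X[\![\hbar]\!],\hbar d)=Z[\![\hbar]\!]/\hbar B[\![\hbar]\!],$$
where $Z=\ker d$ and $B=\operatorname{im}d$.

For a rational $1$-form $\beta$, let $\iota_\beta$ be contraction with $\beta$, and put $\Delta_\beta=\Delta+\iota_\beta$. This operator satisfies (1), and $\Delta_\beta^2$ is, up to sign, contraction with $d_{dR}\beta$.

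If $\nu=[\pi,g]$, take $\beta=d_{dR}g$. Then $\Delta_\beta^2=0$ and $\Delta_\beta\pi=0$. So $\Delta_\beta$ anticommutes with $d$ and gives a BV operator on $H$, as in [LWW].

Conversely, suppose that $H$ has a $K$-linear BV operator. We may assume $\pi\ne0$. We have $H/\hbar H=Z$, and the $\hbar$-torsion of $H$ maps onto $B\subset Z$. So we obtain a BV operator $\Delta'$ on $Z$ that preserves $B$. (The same holds for the graded form of §1.) The difference
$$\partial=\Delta'-\Delta:Z\to X$$
is a $k$-linear derivation. Write $u_f=df$ for the Hamiltonian vector field of $f\in A$.

### Step 1: the homogeneous case

Write $\partial\omega=\iota_{\beta_1}\omega$ with $\beta_1$ a polynomial $1$-form. Applying $\partial$ to $u_f\omega=0$ gives $\partial u_f=\beta_1(u_f)$. By (2),
$$D(f):=\Delta'u_f=\nu(f)+\beta_1(u_f).$$
So $D$ is a derivation of $A$ with values in the Casimirs $Z^0$. Hence $0=dD(f^2)=2D(f)u_f$. It follows that $D$ kills every non-Casimir, and these span $A$. Therefore
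$$\nu(f)=-\beta_1(u_f)\qquad\text{for all }f\in A.\tag{12}$$

Suppose that the coefficients of $\pi$ are homogeneous of degree $e$. For $f=x_i$, the left side of (12) has degree $e-1$ and the right side has only terms of degree at least $e$. So $\nu=0$.

From now on assume $\pi\wedge\pi\neq0$.

### Step 2: in low degrees, $\partial$ is a contraction

Let $F$ be the fraction field of $A$, and write $X_F=F\otimes_AX=\Lambda_FT$. Let $L\subset T$ be the $F$-span of the $u_f$. It has dimension $2r\ge4$. Let $J$ be the ideal generated by $L$, and let $I=\pi^rX_F$. These two ideals are each other's annihilators, and $I$ vanishes in degrees below $4$.

For a vector field $Y$ we have $(r+1)\pi^r[Y,\pi]=[Y,\pi^{r+1}]=0$, so $dY\in J$. Since $d$ is a derivation, $B\subset J$. The identity $u_f\gamma=d(f\gamma)-f\,d\gamma$ shows that $B$ spans $J$ over $F$.

Suppose $\sum f_ia_i=0$ with $f_i\in F$ and $a_i\in B^q$. For $b\in B^{n+1-q}$ we have $a_ib=0$, hence
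$$\Big(\sum f_i\,\partial a_i\Big)b=-(-1)^q\Big(\sum f_ia_i\Big)\partial b=0 .$$
Thus $\sum f_i\,\partial a_i$ is orthogonal to $J^{n+1-q}$ under the wedge pairing, so it lies in $I$. Consequently $\partial|_B$ extends to an $F$-linear derivation $\theta:J\to X_F/I$.

Choose a rational $1$-form $\beta$ that agrees with $\theta$ on $L$, and put $\theta'=\theta-\iota_\beta$. For $u\in L$ and $v\in T$, applying $\theta'$ to $u\cdot uv=0$ gives $u\,\theta'(uv)=0$. So the linear map $u\mapsto\theta'(uv)$ preserves every line of $L$. It follows that $\theta'(uv)=c(v)u$ for a rational $1$-form $c$, which vanishes on $L$. After replacing $\beta$ by $\beta-c$, we have $\theta'=0$ on $J^1$ and $J^2$.

Then $\theta'$ vanishes on $J^2J^2\supset LJ^3$. So $L\,\theta'(J^3)=0$, and hence $\theta'(J^3)\subset I^2=0$. We conclude that
$$\Delta'=\Delta_\beta\quad\text{on }B^1,\ B^2,\ B^3.$$

### Step 3: $\beta$ is closed

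Since $\Delta'$ preserves $B$ and has square zero, $\Delta_\beta^2$ kills $B^3$. Being $F$-linear, it kills $J^3$.

Given independent $v,v'\in T$, choose $u\in L$ outside their span. The coefficient of $u$ in the contraction of $uvv'$ with $d_{dR}\beta$ is $\pm d_{dR}\beta(v,v')$. So $d_{dR}\beta=0$, and $\Delta_\beta$ is a BV operator on $X_F$.

### Step 4: $\beta$ has no poles

The map $\partial'=\Delta'-\Delta_\beta:Z\to X_F$ is a derivation of both the product and the bracket. For $f\in A$ put $\mu_f=\partial'(f\omega)$.

For $u\in B^1$ and $a\in B^2$, both $u\cdot f\omega$ and $[a,f\omega]$ vanish by degree. Applying $\partial'$ gives
$$L\mu_f=0,\qquad[a,\mu_f]=0 .$$
Apply (1) for $\Delta_\beta$ to $a\mu_f=0$. Since $\Delta_\beta a\in B^1$, we get $a\,\Delta_\beta\mu_f=0$. This then holds for all $a\in J^2$, so $L\,\Delta_\beta\mu_f=0$. Now apply (1) to $u\mu_f=0$ for any $u\in L$. It gives
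$$M_u\mu_f=0,\qquad\text{where } M_u=[u,-]+\Delta_\beta(u).$$

We have $\mu_1=\iota_{\beta_1-\beta}\,\omega$, so $L\mu_1=0$ means that $\beta=\beta_1$ on $L$. Choose a polynomial vector field $u\in L$ whose coefficients have no common factor. Then $M_u$ preserves $X$. The element $\mu_f-f\mu_1=\partial(f\omega)-f\,\partial\omega$ lies in $X$. Hence so does
$$M_u(\mu_f-f\mu_1)=-u(f)\,\mu_1 .$$
Taking $f=x_1,\dots,x_n$ and using unique factorization, we see that $\mu_1$ is polynomial.

So $\beta$ is a closed polynomial form, say $\beta=d_{dR}g$. By (12), $\nu(f)=-u_f(g)=u_g(f)$. That is, $\nu=[\pi,g]$. ∎

## 6. Proof of Theorem C

Since $\nu$ kills $\pi$, so do $\nu_s$ and $\nu_n$.

**(a)⇒(b)⇒(c).** If $\nu$ is semisimple, then $X=X^\nu\oplus[\nu,X]$. On the second summand $[\nu,-]$ is invertible and, by (2), null-homotopic. This gives (b). Transporting $\Delta$ gives a BV operator on $HP(\pi)$, and hence (c).

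**(c)⇒(a).** There is a linear vector field $h$ with $[\nu,h]=\nu_n$. Over the algebraic closure one can take $h$ diagonal in a Jordan basis, and solvability of this linear equation descends.

The coboundary $dh$ is $\nu$-invariant, because $[\nu,dh]=d\nu_n=0$. Since $\Delta h$ is constant, (2) gives
$$\Delta(dh)=\nu_n.\tag{13}$$
So (c) forces $\nu_n$ to be a coboundary. The only functions of weight zero are constants, so $\nu_n=0$.

**Non-existence.** Extend scalars to the algebraic closure, and suppose that an operator $\Delta'$ on $HP(\pi)$ satisfies (1). Its weight-preserving component also satisfies (1), so we may assume that $\Delta'$ preserves weight.

The weight $-n$ part of $X$ is the line spanned by $\omega$. Hence $[\omega]\ne0$ and $\Delta'[\omega]=0$. For a linear Poisson vector field $W$, apply (1) to $W\omega=0$, once for $\Delta$ and once for $\Delta'$. This gives
$$\Delta'[W]=\Delta W.\tag{14}$$

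*Case (i).* We have $\Delta E=n$, and $[E,-]$ is multiplication by the weight. By (1) and (14),
$$\Delta'(Ea)+E\,\Delta'a=a$$
for classes $a$ of weight $1-n$. The same identity holds for $\Delta$ on $X$.

In this weight the complex has two terms, in degrees $n-1$ and $n$. So multiplication by $E$ must be a bijection $HP^{n-1}_{1-n}\to HP^n_{1-n}$.

The degree $n$ term is $V\omega$, where $V$ is the span of the $x_i$. The operator $\Delta$ identifies it with the degree $n-1$ term, with inverse given by multiplication by $E$. By (2), the differential then becomes $\nu:V\to V$. So on cohomology, multiplication by $E$ is the natural map $\ker\nu\to\operatorname{coker}\nu$. Under hypothesis (i) this map is not injective, a contradiction.

*Case (ii).* Choose coordinates $x,z,y_1,\dots,y_{n-2}$ in which $\nu_s$ is diagonal and $\nu_n=N=x\partial_z$. Put $E'=x\partial_x+z\partial_z$.

By the hypothesis on eigenvalues, every $\nu_s$-invariant quadratic bivector commutes with $E'$. Invariance under $N$ then gives
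$$\pi=NY+E'Y'+\pi'.$$
Here $\pi'$ and the linear field $Y'$ involve only the $y_i$, and $Y$ is a linear field in the $y_i$ plus a multiple of $E'$.

For $h=z\partial_z$ we have $[\nu,h]=N$ and $dh=NY$. Hence $N\,dY=0$. Now $dY=-E'[Y,Y']-[Y,\pi']$, and multiplication by $N$ is injective on bivectors of this form. So $dY=0$.

Thus $[N][Y]=0$ in $HP(\pi)$. By (1), (14) and (13),
$$0=\Delta'([N][Y])=[\Delta(NY)]=[N].$$
This is impossible, since a nonzero linear vector field is not a coboundary.

*The case $n\le3$.* A traceless non-semisimple matrix of size at most three either falls under (i), or has eigenvalues $\alpha,\alpha,-2\alpha$ with $\alpha\ne0$ and falls under (ii).

**(a)⇔(d).** A linear Poisson vector field $S$ commutes with $E$ and with $\nu$. The bivector $\pi+ES$ is Poisson, and by (1) its modular field is $\nu+nS-(\Delta S)E$.

If $\nu$ and $S$ are semisimple, so is this field, and (d) follows from (a)⇒(b). Conversely, for $S=-\nu_s/n$ the modular field is $\nu_n$. So (d) and case (i) give $\nu_n=0$. ∎

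**Example.** Let $\pi=x_1^2\xi_1\xi_2$, the semiclassical Jordan plane. Here $\nu=2x_1\xi_2$ is nilpotent. None of the four ordinary cohomologies admits a BV operator, even after inverting $\hbar$. The four invariant cohomologies are nevertheless isomorphic BV algebras, by Theorem A.
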